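\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ov}{\mathcal O}
\newcommand{\Ex}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ca}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\Ha}{\mathbb H^2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Exact stability of the truncated Hilbert transform]{The exact stability of region-of-interest inversion of the truncated Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomography with truncated projections leads to the problem of recovering $f\in L^2(\F)$ from its Hilbert transform on a set $\G$ that meets $\F$ without containing it. For two intervals, Alaifari, Defrise and Katsevich proved a H\"older upper bound for the error on a region of interest that stays at a fixed distance from the edge of the data.

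We determine the worst-case error itself. For finite unions of intervals with distinct endpoints and an $L^2$ prior, we prove matching upper and lower bounds, uniformly over all measurable regions of interest and all noise levels. For two intervals, and for the interior problem with a known subinterval, we find the exact asymptotics, including the constant and the transition to instability at the edge. We also find the exact order of the error under a total variation prior.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how accurately a function can be recovered in a region of interest (ROI) from noisy and incomplete values of its Hilbert transform. The question comes from computerized tomography. By a formula of Gelfand and Graev \cite{gg}, truncated projections give the Hilbert transform of the object along a line, but only on a part $\G$ of that line. The object is unknown on a set $\F$, and the ROI lies in the overlap $\F\cap\G$. In the \emph{truncated problem}, $\F=(a_2,a_4)$ and $\G=(a_1,a_3)$ with $a_1<a_2<a_3<a_4$. In the \emph{interior problem with prior knowledge}, $\G$ lies inside the support and the object is known on some subintervals of $\G$, so that $\F$ is a union of intervals.

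For both problems, uniqueness and the first stability bounds were obtained by analytic continuation and Nevanlinna's principle \cite{cndk,dnck}. The singular value decomposition (SVD) was analyzed in \cite{adk15} for the truncated problem and in \cite{bkt1,bkt2} for the interior problem. New stability estimates on the overlap are mentioned in \cite{bkt1} as a goal for future work. Recovery on the whole of $\F$ is a different question, for which logarithmic estimates are known \cite{aps,ruland}. Sharp power laws for the related problem of continuing a Hardy function to a single point are due to Grabovsky and Hovsepyan \cite{gh1,gh2}.

The closest result is that of Alaifari, Defrise and Katsevich \cite{adk} for the truncated problem. Let $M$ be the supremum of the $L^2$ norm of $f$ on $(a_2,a_3-\mu)$, over all $f$ of norm at most $E$ whose data have norm at most $\delta$. They prove that
\[
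M\le C_\mu\,\delta^tE^{1-t}
\]
for fixed small $\mu>0$ and sufficiently small $\delta$, with an explicit exponent $t=t(\mu)$ that is recalled in \eqref{tmu}. They obtain the same power of $\delta$ under a bound $\kappa$ on the total variation (TV). They give no lower bound, and they point out that their estimates fail as $\mu\to0$.

We show that, with $L=\log(E/\delta)$,
\begin{equation}\label{law}
M\asymp\frac{\delta^tE^{1-t}}{\sqrt{1+t(1-t)L}}
\end{equation}
for all $0\le\mu<a_3-a_2$ and all $0<\delta\le E$, with constants that depend only on $a_1,\dots,a_4$. Thus the exponent of \cite{adk} is optimal, but the true error is smaller by a logarithmic factor. It tends to zero exactly when $\mu L^2\to\infty$. Formula \eqref{law} is a special case of Proposition \ref{prop1}, which covers every measurable ROI and all finite unions of intervals with distinct endpoints. A closed-form reconstruction attains this order on all ROIs at once.

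Proposition \ref{prop2} then gives $M$ up to a factor $1+o(1)$, however $\mu$ varies with the noise. For fixed $\mu$ the constant is an explicit periodic function of $L$. At the two ends of the overlap it is the norm of an integral operator with a Bessel kernel. Proposition \ref{prop3} treats the TV prior. There the error has exact order $\delta^t\kappa^{1-t}(\log(\kappa/\delta))^{t-3/2}$ for fixed $\mu>0$, and $\kappa/\log(\kappa/\delta)$ for $\mu=0$.

The proofs do not use the SVD. They use an exponential multiplier, as in the Carleman--Goluzin--Krylov formulas \cite{aizenberg}, with a phase chosen so that the unknown function drops out on the overlap. Correcting the periods of the multiplier by a bounded term, and expressing the asymptotic constant through an extremal problem in a Hardy space, are ideas from Widom's work on extremal polynomials \cite{widom}.

\textbf{Remark.} All estimates are deterministic worst-case estimates. The constants in the two-sided bounds depend on $\F$ and $\G$, and we do not treat coinciding endpoints. For the TV prior we determine the order of the error but not its asymptotic constant.

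\section{The truncated Hilbert transform and harmonic measure}

Let $\F$ and $\G$ be finite unions of bounded open intervals, no two of which have a common endpoint. Objects and data are real valued and are extended by zero to $\R$. We write $\|\cdot\|_X$ for the norm of $L^2(X)$, and $\|\cdot\|$ if $X=\R$. Constants implied by $\lesssim$ and $\asymp$ depend only on $\F$ and $\G$, and $\sim$ means that the ratio tends to $1$. Define
\[
Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)\,dy}{y-x},\qquad H_Tf=1_\G Hf\quad(f\in L^2(\F)),
\]
and
\[
\Ov=\F\cap\G,\quad \A=\overline{\G\setminus\F},\quad \B=\overline{\F\setminus\G},\quad \Ex=\R\setminus\overline{\F\cup\G},\quad\Sigma=\A\cup\B .
\]
We assume that $\Ov$, $\A$ and $\B$ are nonempty. The sets $\A$ and $\B$ are disjoint. Each component of $\R\setminus\Sigma$, called a \emph{gap}, lies in $\Ov$ or in $\Ex$. By an \emph{endpoint} we mean a point of $\partial\Sigma$, and $d(x)$ is the distance from $x$ to the nearest endpoint.

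Let $\Ha$ be the Hardy space of the upper half-plane $\Cp$. For real $\gamma\in L^2(\R)$, the function
\[
\Ca\gamma(z)=\frac1\pi\int\frac{\gamma(y)\,dy}{y-z}
\]
belongs to $\Ha$ and has boundary values $H\gamma+i\gamma$. Every $G\in\Ha$ satisfies
\begin{equation}\label{hardy}
G=\Ca(\Im G),\qquad\|\Re G\|=\|\Im G\|,\qquad|G(z)|\le\|G\|(\Im z)^{-1/2}.
\end{equation}
The operator $H_T$ has norm at most $1$. It is injective, since $H_Tf=0$ forces $\Ca f=0$ on $\A$.

Let $\theta$ be the continuous function on the Riemann sphere that is harmonic off $\Sigma$, equals $1$ on $\A$ and equals $0$ on $\B$. Let $\phi$ be analytic in $\Cp$ with $\Re\phi=\theta$. We use the following properties.
\begin{itemize}
\item[--] Since $\theta(\bar z)=\theta(z)$, the function $\Im\phi$ is constant on each gap. The two unbounded gaps have the same constant.
\item[--] By reflection, $\phi$ is analytic at $\infty$ and at every real point that is not an endpoint. Near an endpoint $\xi$ it is an analytic function of $\sqrt{z-\xi}$.
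\item[--] By Hopf's lemma, $\phi'\neq0$ in the interior of $\Sigma$, and the coefficient of $\sqrt{z-\xi}$ is nonzero at each endpoint.
\end{itemize}
Consequently $|\phi'|\lesssim d^{-1/2}$ and $|\phi''|\lesssim d^{-3/2}$ on $\F\cup\G$, and
\begin{equation}\label{theta}
|\phi'|\asymp d^{-1/2}\ \text{ on $\Sigma$ and near the endpoints},\qquad\theta(1-\theta)\asymp d^{1/2}\ \text{ on }\Ov .
\end{equation}
We call a component $(a,a')$ of $\Ov$ \emph{monotone} if $\theta'<0$ on it. Then $a\in\A$ and $a'\in\B$. Components with $\theta'>0$ reduce to this case by $x\mapsto-x$.

\emph{The truncated problem.} As in \cite{adk}, put $P(x)=\prod_{j=1}^4(x-a_j)$ and
\[
K_-=\int_{a_1}^{a_2}\frac{dx}{\sqrt{-P}},\qquad K_+=\int_{a_2}^{a_3}\frac{dx}{\sqrt P},\qquad\alpha=\frac{\pi K_+}{K_-}.
\]
The Schwarz--Christoffel map $w(z)=\frac{\pi}{K_-}\int_z^{a_3}P^{-1/2}$, with $P^{1/2}>0$ on $\Ov$, sends $\Cp$ onto the rectangle $0<\Re w<\alpha$, $-\pi<\Im w<0$. It sends $\B,\A,\Ov,\Ex$ to the left, right, top and bottom sides. We may therefore take $\phi=w/\alpha$. The overlap is monotone, and
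\begin{equation}\label{tmu}
t=\theta(a_3-\mu)=\frac1{K_+}\int_{a_3-\mu}^{a_3}\frac{dx}{\sqrt{P(x)}}
\end{equation}
is the exponent $\beta_\mu/\alpha$ of \cite{adk}.

\emph{The interior problem with one known subinterval.} After subtracting the known part we have $\F=(a_1,a_3)\cup(a_4,a_6)$ and $\G=(a_2,a_5)$, with $a_1<\dots<a_6$. The function $\phi'\prod_j(z-a_j)^{1/2}$ is real on $\R$, locally bounded and $O(z)$. So it is a polynomial of degree at most one. Now $\theta$ has a critical point on the arc from $a_6$ through $\infty$ to $a_1$. Hence the polynomial vanishes on this arc or is constant, and $\theta'\ne0$ on both components of $\Ov$.

We return to the general case. The following lemma, proved in the appendix, provides the multiplier.

\begin{lemma}\label{lemW}
There are functions $\psi_L$, $L\ge0$, such that $W=\exp(L\phi+\psi_L)$ is real on $\Ov$, purely imaginary on $\Ex$ and of modulus $1$ on $\B$. The $\psi_L$ lie in a bounded subset of a fixed finite-dimensional space of bounded analytic functions on $\Cp$. These functions are smooth up to $\R$ away from the endpoints, and analytic in $\sqrt{z-\xi}$ near each endpoint $\xi$. In particular $|W|\asymp e^{L\theta}$.
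\end{lemma}

For the truncated problem we take $W=e^{\nu w}$, where $\nu\in\{\frac12,\frac32,\dots\}$ and $|\nu\alpha-L|\le\alpha/2$.

For $m\in L^2(\R)$ and $x\in\Ov$ put
\[
m^*(x)=\int\frac{|m(y)|\,dy}{|x-y|+d(x)} .
\]
If $\xi$ is the endpoint nearest to $x$, the denominator is at least $\frac12(|x-\xi|+|y-\xi|)$. Hilbert's inequality and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{star}
\|m^*\|_\Ov\lesssim\|m\|,\qquad m^*(x)\lesssim d(x)^{-1/2}\|m\| .
\end{equation}

\begin{lemma}\label{lemrep}
Let $f\in L^2(\F)$, $g=H_Tf$, $F=-i\Ca f$ and $p=F+\Ca g$. Then $p$ continues analytically across $\G$ by reflection, and $f=p-Hg$ on $\G$. Let $V=W$ or $V=W-1/W$. Then
\begin{equation}\label{imFV}
\Im(FV)=-g\Re V+1_\B\Im(FV)\quad\text{on }\R,
\end{equation}
and for $x\in\Ov$ and $|z-x|\le d(x)/2$,
\begin{equation}\label{Vp}
\big|V(z)p(z)-\Ca[1_\B\Im(FV)](z)\big|\lesssim e^Lg^*(x).
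\end{equation}
In particular, for such $x$ and $z$,
\begin{equation}\label{Wp}
|W(z)p(z)|\lesssim m^*(x),\qquad m=e^L|g|+1_\B|F| .
\end{equation}
\end{lemma}

\begin{proof}
On $\R$ we have $F=f-iHf$. So $p=f+Hg$ is real on $\G$, which proves the first assertion. On $\Ex$ both $F$ and $V$ are imaginary, on $\Ov$ the function $V$ is real, and on $\A$ we have $F=-ig$. This gives \eqref{imFV}. Applying \eqref{hardy} to $FV$, we obtain
\begin{equation}\label{rep}
V(z)p(z)=\frac1\pi\int_\G\frac{V(z)-\Re V(y)}{y-z}\,g(y)\,dy+\Ca[1_\B\Im(FV)](z).
\end{equation}
All terms continue across $\Ov$, and $|V|\lesssim e^L$ on the disc of radius $d(x)$ about $x$. If $|y-x|\le\frac34d(x)$, then $V(y)$ is real, and the kernel in \eqref{rep} is $O(e^L/d(x))$ by Cauchy's estimate. For all other real $y$, including all $y\in\B$, we have $|y-z|\gtrsim|x-y|+d(x)$. This proves \eqref{Vp} and \eqref{Wp}.
\end{proof}

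The lower bounds rest on the following test functions. Define the real vector spaces
\[
\K=\{G\in\Ha:\ G\text{ real on }\R\setminus\Sigma\},\qquad\Y=\{Y\in\Ha:\ Y\text{ real on }\Ov,\text{ imaginary on }\Ex\}.
\]
The map $G\mapsto Y=G/W$ is a bijection from $\K$ to $\Y$. Put $f_G=1_\F\Re Y=\Re Y-1_\A\Re Y$. Since $H\Re Y=-\Im Y$,
\begin{equation}\label{test}
f_G=Y\ \text{on }\Ov,\qquad\|f_G\|\le\|\Re Y\|=\frac{\|Y\|}{\sqrt2},\qquad H_Tf_G=-1_\A\Im Y-1_\G H(1_\A\Re Y).
\end{equation}
In particular $\|f_G\|\lesssim\|G\|$ and $\|H_Tf_G\|\lesssim e^{-L}\|G\|_\A$.

Fix a nonzero smooth $\gamma_0\ge0$ supported in $(c,2c)$, with $c>0$ small. For an endpoint $\xi$ and $0<\ell\le\operatorname{diam}\F$, let
\[
G_{\xi,\ell}=\ell^{-1/2}\,\Ca\big[\gamma_0(\pm(\cdot-\xi)/\ell)\big],
\]
with the sign that places the support of the density in $\Sigma$. Then $G_{\xi,\ell}\in\K$, and by scaling
\begin{equation}\label{peak}
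\begin{gathered}
\|G_{\xi,\ell}\|\lesssim1,\qquad|G_{\xi,\ell}^{(j)}(y)|\lesssim\frac{\ell^{1/2}}{(\ell+|y-\xi|)^{1+j}}\quad(y\in\R,\ j=0,1),\\
|G_{\xi,\ell}(y)|\gtrsim\ell^{-1/2}\quad\text{for $y$ in the gap at $\xi$ with }|y-\xi|\le2\ell .
\end{gathered}
\end{equation}

\section{Sharp stability of the inversion: the $L^2$ prior}

Suppose that $\|f_{ex}\|\le E$ and that the measurement $g$ satisfies $\|g-H_Tf_{ex}\|\le\delta$. Following Miller \cite{miller} and \cite{adk}, call $f\in L^2(\F)$ \emph{admissible} if $\|H_Tf-g\|\le\delta$ and $\|f\|\le E$. For a measurable set $R\subset\F$ define
\[
M=M(R,\delta,E)=\sup\{\|f\|_R:\ f\in L^2(\F),\ \|H_Tf\|\le\delta,\ \|f\|\le E\}.
\]
Any two admissible solutions differ by at most $2M$ in $L^2(R)$. Taking $g=0$ and the pairs $\pm f$ shows that $2M$ is the best such bound. It also shows that no algorithm has worst-case error below $M$.

If $R\cap\B$ has positive measure, then $M=E$. Indeed, $H_T$ is compact on functions supported at a positive distance from $\G$. We therefore take $R\subset\Ov$. Since $M=E$ also for $\delta\ge E$, we assume $0<\delta\le E$ and put $L=\log(E/\delta)$.

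\subsection{A two-sided algorithm independent bound}
For $x\in\Ov$ let
\[
Q_x=\Big(x-\frac{d(x)}2,\ x+\frac{d(x)}2\Big),\qquad N(x)^2=\frac1{d(x)}\int_{R\cap Q_x}\delta^{2\theta(y)}E^{2-2\theta(y)}\,dy .
\]

\begin{proposition}\label{prop1}
For every measurable $R\subset\Ov$ of positive measure and all $0<\delta\le E$,
\[
M(R,\delta,E)\asymp\delta+\sup_{x\in\Ov}N(x).
\]
\end{proposition}

\begin{proof}
By homogeneity we take $E=1$, so that $\delta=e^{-L}$. If $y\in\Ov$ and $|x-y|<d(y)/3$, then $y\in Q_x$ and $d(x)<\frac43d(y)$. By Fubini's theorem, every $u\ge0$ therefore satisfies
\begin{equation}\label{avg}
\int_Ru\le2\int_\Ov\Big(\frac1{d(x)}\int_{R\cap Q_x}u\Big)dx .
\end{equation}
Let $\|f\|\le1$ and $\|H_Tf\|\le\delta$. In the notation of Lemma \ref{lemrep} we have $\|m\|\lesssim1$, and $|p(y)|\lesssim e^{-L\theta(y)}m^*(x)$ for $y\in Q_x$. By \eqref{avg} and \eqref{star},
\[
\|p\|_R^2\lesssim\int_\Ov N(x)^2m^*(x)^2\,dx\lesssim\sup N^2 .
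\]
Since $f=p-Hg$ and $\|Hg\|\le\delta$, the upper bound follows.

The function $\delta|R|^{-1/2}1_R$ shows that $M\ge\delta$. Given $x\in\Ov$, let $\xi$ be the nearest endpoint and let $G=G_{\xi,d(x)}$. By \eqref{test} and \eqref{peak}, we have $\|f_G\|\lesssim1$, $\|H_Tf_G\|\lesssim\delta$ and $\|f_G\|_R\gtrsim N(x)$. Hence $M\gtrsim N(x)$.
\end{proof}

\begin{corollary}[Intervals]\label{cor1}
Let $(a,a')$ be a monotone component, $R=(a,b)$ and $t=\theta(b)$. Then \eqref{law} holds uniformly for $a<b\le a'$ and $0<\delta\le E$.
\end{corollary}

\begin{proof}
Let $E=1$ and $h(u)=e^{-2Lu}/(1+u(1-u)L)$. This function is nonincreasing on $[0,1]$, and $h(1)=\delta^2$. On $(a,a')$ we have $d\,|\theta'|\asymp\theta(1-\theta)\asymp d^{1/2}$ by \eqref{theta}, and $d\asymp d(x)$ on $Q_x$. Suppose $R\cap Q_x$ is nonempty, with right endpoint $y_0\le b$. Integrating the exponential gives $N(x)^2\lesssim h(\theta(y_0))\le h(t)$. If $b<a'$, then $R\cap Q_b$ is the left half of $Q_b$, and the same integration gives $N(b)^2\asymp h(t)$. The lower bound for $b=a'$ follows by letting $b\uparrow a'$.
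\end{proof}

\begin{corollary}[Order-optimal algorithms]\label{cor2}
Each of the following estimates has error $\lesssim M(R,\delta,E)$ in $L^2(R)$, simultaneously for all $R\subset\Ov$: the Tikhonov estimate with parameter $\delta^2/E^2$, the spectral cut-off at the singular value $\delta/E$, and the closed-form estimate
\begin{equation}\label{formula}
\tilde f(x)=-\frac1{\pi W(x)}\,\mathrm{p.v.}\!\int_\G\frac{\Re W(y)\,g(y)}{y-x}\,dy,\qquad x\in\Ov .
\end{equation}
\end{corollary}

\begin{proof}
The first two cases are standard \cite{miller}. The minimum of $\|H_Tf-g\|^2+\delta^2E^{-2}\|f\|^2$ is at most $2\delta^2$, so the error of the minimizer is at most $(1+\sqrt2)M$. The error of the cut-off is the sum of the propagated noise and the discarded part of $f_{ex}$. Each has norm at most $E$ and data of norm at most $\delta$, so this error is at most $2M$.

For \eqref{formula}, put $n=g-H_Tf_{ex}$ and $F=-i\Ca f_{ex}$. On $\Ov$ we have $f_{ex}W=\Re(FW)=H\Im(FW)$. By \eqref{imFV},
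\[
f_{ex}-\tilde f=Hn+W^{-1}\big(H[n\Re W]-WHn+H[1_\B\Im(FW)]\big).
\]
The kernel estimates in the proof of Lemma \ref{lemrep} bound the bracket on $Q_x$ by a multiple of $m^*(x)$, where $m=e^L|n|+1_\B|F|$. We conclude as in Proposition \ref{prop1}.
\end{proof}

\textbf{Remark.} For the truncated problem there is also a H\"older bound with an explicit constant that does not depend on $\mu$. By \eqref{hardy} and \eqref{imFV}, $\|e^{\nu w}f\|_\Ov^2\le e^{2\nu\alpha}\|H_Tf\|^2+2\|f\|^2$. Choosing $L=\log(\|f\|/\|H_Tf\|)$ gives
\[
\|f\|_{(a_2,a_3-\mu)}\le\sqrt3\,e^{\alpha/2}\,\|H_Tf\|^t\|f\|^{1-t}\qquad\text{for all $f$ and all $\mu$}.
\]

\subsection{The exact asymptotics}
Three quantities describe $M$ as the noise tends to zero. The first is
\[
\Lambda=\sup\{Y(b)^2:\ Y\in\Y,\ 2\|Y\|_\A^2\le\delta^2,\ \|Y\|_\B^2\le2E^2\}.
\]
The other two do not depend on the geometry. Let $K_0$ and $I_0$ be the modified Bessel functions. For $s\ge0$ let $\Psi_0(s)$ and $\Psi_1(s)$ be the norms of the operators
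\begin{align*}
c&\mapsto\frac2\pi\int_1^\infty\sqrt{kr}\,K_0(kr)\,c(k)\,dk&&\text{from $L^2(1,\infty)$ to }L^2((s,\infty),dr),\\
c&\mapsto\int_0^1\sqrt{kr}\,I_0(kr)\,c(k)\,dk&&\text{from $L^2(0,1)$ to }L^2((0,s),dr),
\end{align*}
respectively.

\begin{proposition}\label{prop2}
Let $(a,a')$ be a monotone component, $R=(a,b)$ and $t=\theta(b)$. Let $L\to\infty$, and allow $b\in(a,a']$ to vary with $L$.
\begin{itemize}
\item[(i)] If $t(1-t)L\to\infty$, then $M^2\sim\Lambda/(2L|\theta'(b)|)$. For the truncated problem this reads
\begin{equation}\label{exact}
M^2\sim\frac{\delta^{2t}E^{2-2t}}{L}\cdot\frac\alpha\pi\,\min_{0<\lambda<1}\ \sum_{n\in\mathbb Z}\frac{e^{-2t(n\alpha-L)}}{1-\lambda+4\lambda e^{-2(n\alpha-L)}} .
\end{equation}
\item[(ii)] If $tL\to s\in[0,\infty)$, then $M\sim E\,\Psi_0(s)$. Moreover $\Psi_0(0)=1$.
\item[(iii)] If $(1-t)L\to s\in[0,\infty)$, then $M\sim\delta\sqrt{1+\Psi_1(s)^2}$.
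\end{itemize}
\end{proposition}

\begin{proof}
Take $E=1$. It suffices to prove each claim along a subsequence of any given sequence. We pass to subsequences freely, and constants in this proof may depend on the sequence. For the upper bounds we choose $f$, depending on $L$, with $\|f\|\le1$, $\|H_Tf\|\le\delta$ and $\|f\|_R\sim M$. We use the notation $g,F,p$ of Lemma \ref{lemrep}. For the lower bounds it is enough to meet the constraints up to a factor $1+o(1)$.

\emph{Rescaling.} We may assume that $b$ converges. If the limit lies in $(a,a')$, we keep the variable and write $\A_\infty=\A$, $\B_\infty=\B$, $\Ov_\infty=\Ov$. If the limit is $\xi\in\{a,a'\}$, we pass to the variable $(x-\xi)/\ell$, with $\ell\to0$ chosen below. We multiply $L^2$ functions by $\ell^{1/2}$ and keep all names. This preserves norms, the operators $H$ and $\Ca$, the numbers $M$ and $\Lambda/|\theta'(b)|$, and the estimates \eqref{star} and \eqref{Wp}. On each bounded set, $\A,\B,\Ov$ eventually coincide with
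\begin{align*}
&\A_\infty=\emptyset,&&\B_\infty=[0,\infty),&&\Ov_\infty=(-\infty,0)&&\text{if }\xi=a',\\
&\A_\infty=(-\infty,0],&&\B_\infty=\emptyset,&&\Ov_\infty=(0,\infty)&&\text{if }\xi=a .
\end{align*}
In the new variable, $\psi_L(z)-\psi_L(0)=o(1)$ and, with a constant $c_\xi>0$,
\begin{equation}\label{local}
L(\phi(z)-\phi(0))=c_\xi L\sqrt\ell\cdot\begin{cases}\sqrt{-z}+o(1),&\xi=a',\\-\sqrt z+o(1),&\xi=a.\end{cases}
\end{equation}
The roots have nonnegative real part. The error terms tend to zero locally uniformly on $\overline{\Cp}$, and so do their derivatives away from $0$.

Let $\K_\infty$ consist of the functions in $\Ha$ that are real off $\A_\infty\cup\B_\infty$. We use two facts throughout.
\begin{itemize}
\item[(A)] By \eqref{hardy} and \eqref{imFV}, $FW$ is bounded in $\Ha$. So we may assume that it converges weakly, and hence pointwise in $\Cp$. By \eqref{star} and \eqref{Wp}, $|pW|\lesssim d(x)^{-1/2}$ on the disc $|z-x|\le d(x)/2$ for every $x\in\Ov$.
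\item[(B)] For $G\in\K_\infty$ put $G_L=\Ca(1_\Sigma\Im G)\in\K$. Then $G_L\to G$ in $L^2(\R)$ and locally uniformly on $\Ov_\infty$.
\end{itemize}

\emph{Proof of (i).} If we rescale, we take $\ell=|b-\xi|$, so that $L\sqrt\ell\to\infty$ by \eqref{theta}. In all cases $b$ now tends to a point $b_\infty\in\Ov_\infty$, and $\tau=L|\theta'(b)|\to\infty$. The functions $\rho_L=e^{\Re\psi_L}\asymp1$ converge pointwise to a function $\rho$. On $\A$ we have $\delta W=\rho_L\omega$, where $\omega=W/|W|$. From $|W|\asymp e^{L\theta}$ and \eqref{local} we get
\begin{equation}\label{Wlim}
\delta W\to0\ \text{ locally uniformly on }\Cp\cup\Ov_\infty,\qquad1/|W|\to1_{\B_\infty}\ \text{ boundedly a.e.\ on }\R .
\end{equation}
On compact subsets of the interior of $\A_\infty$, the phase of $\omega$ has first derivative of size $\asymp\tau$ and second derivative $O(\tau)$. Integration by parts shows that $\omega^2\to0$ weak-$*$ in $L^\infty(\A_\infty)$. Since $2(\Re v)^2=|v|^2+\Re v^2$, it follows that
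\begin{equation}\label{RL}
\|\Re(\omega^{\pm1}v_L)\|_\A\to2^{-1/2}\|v\|_{\A_\infty}\qquad\text{whenever }v_L\to v\text{ in }L^2(\R).
\end{equation}

Define
\[
\Lambda_\infty=\sup\{G(b_\infty)^2:\ G\in\K_\infty,\ 2\|G/\rho\|_{\A_\infty}^2\le1,\ \|G\|_{\B_\infty}^2\le2\}\in(0,\infty).
\]
The substitution $G=YW$ shows that $W(b)^2\Lambda$ is the same supremum formed with $b,\K,\rho_L,\A,\B$. Weak compactness and (B) therefore give $W(b)^2\Lambda\to\Lambda_\infty$. It remains to prove that
\begin{equation}\label{goal}
2\tau W(b)^2M^2\to\Lambda_\infty .
\end{equation}

We first reduce the norm on $R$ to a point value. Let $\eta=d(b)/4$. Suppose that $\|f\|\lesssim1$ and $\|H_Tf\|\lesssim\delta$. Suppose also that $\|f-q/W\|_{(b-\eta,b)}\lesssim\delta$, where $q-G\to0$ uniformly on $(b-\eta,b)$ and $G\in\K_\infty$. We claim that then
\begin{equation}\label{laplace}
2\tau W(b)^2\|f\|_R^2\to G(b_\infty)^2 .
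\end{equation}
By Corollary \ref{cor1},
\[
\delta+\|f\|_{(a,b-\eta)}\lesssim e^{-L\theta(b-\eta)}\lesssim e^{-c\tau}/|W(b)|
\]
for some $c>0$, so these terms are negligible. In the integral of $q^2/W^2$ over $(b-\eta,b)$ substitute $x=b-y/\tau$. The ratio $W(b)/W(b-y/\tau)$ tends to $e^{-y}$ and is $O(e^{-cy})$. Dominated convergence gives \eqref{laplace}.

For the upper bound in \eqref{goal}, let $G$ be the weak limit of $FW$. By \eqref{imFV} and \eqref{Wlim}, $G\in\K_\infty$. Also $pW=FW+W\Ca g\to G$ pointwise in $\Cp$. By (A) and Vitali's theorem, this convergence is uniform on $(b-\eta,b)$. So \eqref{laplace} holds with $q=pW$.

We check that $G$ satisfies the two constraints. Since $|W|=1$ on $\B$ and $\|F\|^2\le2$, we have $\|G\|_{\B_\infty}^2\le2$. On $\A$ we have $FW=-i(g/\delta)\rho_L\omega$ with $g$ real. By the Cauchy--Schwarz inequality and \eqref{RL},
\[
\|G/\rho\|_{\A_\infty}^2=\lim\Re\int_\A\frac{FW\,\overline G}{\rho_L^2}=\lim\int_\A\frac g\delta\,\Re\Big(\frac{-i\omega\overline G}{\rho_L}\Big)\le2^{-1/2}\|G/\rho\|_{\A_\infty}.
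\]
Hence $G(b_\infty)^2\le\Lambda_\infty$.

For the lower bound, let $G$ satisfy the constraints in $\Lambda_\infty$. Put $Y=G_L/W$ and $f=f_{G_L}$. By \eqref{test}, \eqref{Wlim} and \eqref{RL},
\[
\|f\|^2\le\tfrac12\|Y\|^2\to\tfrac12\|G\|_{\B_\infty}^2\le1,\qquad
\frac{\|H_Tf\|}\delta\le\frac{\|\Im Y\|_\A+\|\Re Y\|_\A}{\delta}\to\sqrt2\,\|G/\rho\|_{\A_\infty}\le1 .
\]
Now \eqref{laplace} with $q=G_L$ completes the proof of \eqref{goal}. Formula \eqref{exact} follows from the evaluation of $\Lambda$ in Lemma \ref{lemseries} of the appendix.

\emph{Proof of (ii).} Here $\xi=a'$, and we choose $\ell$ so that $c_\xi L\sqrt\ell=1$. Then $b\to-s^2$. We have $W(0)=\pm1$, and after changing the sign of $W$ if necessary, $W\to e^{\sqrt{-z}}$. Lemma \ref{lembessel} of the appendix states that $\Psi_0(0)=1$ and
\begin{equation}\label{psi0}
\Psi_0(s)=\sup\{\|Y\|_{(-\infty,-s^2)}:\ Y\text{ real on }(-\infty,0),\ e^{\sqrt{-z}}Y\in\Ha,\ \|\Re Y\|\le1\}.
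\end{equation}
Given such a $Y$, put $G=e^{\sqrt{-z}}Y\in\K_\infty$. Since $1/W$ is uniformly bounded, $G_L/W\to Y$ in $L^2(\R)$. Also $\|G_L\|_\A\to0$. By \eqref{test}, the function $f_{G_L}$ has norm at most $1+o(1)$ and data of norm $o(\delta)$. Its norm on $R$ tends to $\|Y\|_{(-\infty,-s^2)}$. Thus $\liminf M\ge\Psi_0(s)$.

If $s=0$, the upper bound is the trivial bound $M\le1$. Let $s>0$, and let $Y$ be the weak limit of $F$. It satisfies the conditions in \eqref{psi0}, by (A) and because $\Re F=f$ and $\|\Im F\|_\Ov\le\delta$. Moreover $p\to Y$ in $\Cp$, and hence locally uniformly on $(-\infty,0)$ by (A) and Vitali's theorem. For fixed $T>s$ we obtain
\[
\|f\|_{(-T^2,b)}\to\|Y\|_{(-T^2,-s^2)}\le\Psi_0(s).
\]
Corollary \ref{cor1} gives $\limsup\|f\|_{(a,-T^2)}\lesssim e^{-T}$. Letting $T\to\infty$ proves (ii).

\emph{Proof of (iii).} Here $\xi=a$, and again we choose $c_\xi L\sqrt\ell=1$. Then $b\to s^2$, the sets $\G$ exhaust $\R$, and $\delta W\to\rho_0e^{-\sqrt z}$ with a real constant $\rho_0\ne0$. Let $\mathcal P$ be the space of entire functions $q$, real on $\R$, with $e^{-\sqrt z}q\in\Ha$. By Lemma \ref{lembessel},
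\begin{equation}\label{psi1}
\Psi_1(s)=\sup\{\|q\|_{(0,s^2)}:\ q\in\mathcal P,\ \|q\|_{(-\infty,0)}\le1\}.
\end{equation}
Write $p/\delta=FW/(\delta W)+\Ca(g/\delta)$. By (A), \eqref{hardy} and reflection, this is $O(|\Im z|^{-1/2})$ on each bounded set. By the mean value property on discs it is locally bounded. So we may assume that $p/\delta$ converges locally uniformly to an entire function $q$. Taking weak limits of $FW$ and $\Ca(g/\delta)$ shows that $q\in\mathcal P$. Since $p-f=Hg$ on $\G$,
\[
\|p\|_\A^2+\|p-f\|_R^2\le\delta^2 .
\]
By Fatou's lemma, $u=\|q\|_{(-\infty,0)}\le1$ and
\[
\limsup\|f\|_R/\delta\le u\Psi_1(s)+\sqrt{1-u^2}\le\sqrt{1+\Psi_1(s)^2}.
\]

Conversely, let $q\in\mathcal P$ with $u=\|q\|_{(-\infty,0)}\le1$. Put $G=\rho_0e^{-\sqrt z}q\in\K_\infty$ and $Y=G_L/W$. On $\A\cup R$ the function $1/(\delta W)$ is uniformly bounded. Therefore
\[
1_\A Y/\delta\to1_{(-\infty,0)}q,\qquad1_RY/\delta\to1_{(0,s^2)}q\qquad\text{in }L^2(\R).
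\]
Also $\|Y\|\to0$, because $1/W\to0$ boundedly. Let $f_0$ be supported in $R$, of norm $\delta\sqrt{1-u^2}$, and pointing in the direction of $1_RY$ (in any direction if $1_RY=0$). Put $f=f_{G_L}+f_0$. Then $\|f\|\to0$. Since $q$ is real on $\R$, \eqref{test} gives
\[
\|H_Tf\|\le\|\Im Y\|_\A+\|f_0-1_\A\Re Y\|=\delta(1+o(1)).
\]
Finally $\|f\|_R/\delta\to\|q\|_{(0,s^2)}+\sqrt{1-u^2}$. The supremum of this over $q$ is $\sqrt{1+\Psi_1(s)^2}$.
\end{proof}

\textbf{Remarks.}
\begin{itemize}
\item[--] Every sequence with $L\to\infty$ has a subsequence of type (i), (ii) or (iii). So the proposition covers all ways in which the ROI $(a,b)$ can vary with the noise.
\item[--] For fixed $\mu$, the minimum in \eqref{exact} is a periodic function of $L$ with period $\alpha$.
\item[--] Since $M$ is nondecreasing in $\delta$, part (ii) shows that $M((a,a'),\delta,E)=E$ for every $\delta>0$. On the whole component, noisy data do not improve the prior bound at all.
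\end{itemize}

\section{Sharp stability of the inversion: the TV prior}

Let $|f|_{TV}$ be the total variation of $f$ on $\R$, and put
\[
M_{TV}(R,\delta,\kappa)=\sup\{\|f\|_R:\ f\in L^2(\F),\ \|H_Tf\|\le\delta,\ |f|_{TV}\le\kappa\}.
\]
Setting $f$ to zero near $\partial\F$ does not increase $|f|_{TV}$. So the supremum is unchanged if $f$ is required to vanish on $\partial\F$, as in \cite{adk}. As before, $2M_{TV}$ is the best bound on the distance between two admissible solutions. The next result shows that the TV bound acts on the overlap like an $L^2$ bound that is smaller by one logarithm.

\begin{proposition}\label{prop3}
Let $0<\delta\le\kappa$ and $L_\kappa=\log(e\kappa/\delta)$. For every interval $R\subset\Ov$,
\[
M_{TV}(R,\delta,\kappa)\asymp\min\big\{\kappa|R|^{1/2},\ M(R,\delta,\kappa/L_\kappa)\big\}.
\]
In particular, in the setting of Corollary \ref{cor1},
\begin{equation}\label{tvlaw}
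M_{TV}\asymp\min\Big\{\kappa\sqrt{b-a},\ \frac{\delta^t(\kappa/L_\kappa)^{1-t}}{\sqrt{1+t(1-t)L_\kappa}}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Normalize so that $E=\kappa/L_\kappa=1$, and let $L=\log(1/\delta)$. Then $\kappa\ge1$ and $L=\kappa-1-\log\kappa\ge0$, so $\kappa\asymp1+L$. The bound $|f|\le\kappa$ and the multiples of $1_R$ give
\begin{equation}\label{trivial}
\min\{\kappa|R|^{1/2},\delta\}\lesssim M_{TV}\le\kappa|R|^{1/2}.
\end{equation}
If $L$ is bounded, then $\kappa|R|^{1/2}\lesssim\delta\le M$, and the claim follows. From now on $L$ is large.

\emph{Upper bound.} Let $|f|_{TV}\le\kappa$, and let $g=H_Tf$ have norm at most $\delta$. By Proposition \ref{prop1} we must show that $\|f\|_R\lesssim\delta+\sup N$. Put $D(y)=\operatorname{dist}(y,\B)$. On $\Ov$ we have $\theta\asymp D^{1/2}$ and $|\Re\psi_L|\lesssim D^{1/2}$.

On $R_0=R\cap\{D<L^{-2}\}$ we have $e^{-L\theta}\asymp1$. The interval $Q_x$ can meet $R_0$ only if $d(x)\le2L^{-2}$. Hence \eqref{avg} gives
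\[
\|f\|_{R_0}^2\le\kappa^2|R_0|\lesssim\sup N^2 .
\]

On $R_1=R\setminus R_0$ we use Lemma \ref{lemrep} with $V=W-1/W$. There $\log|W|\gtrsim LD^{1/2}\ge1$, so $|V|\gtrsim e^{L\theta}$. On $\B$ write $W=e^{i\vartheta}$. Then $\Im(FV)=2f\sin\vartheta$, which involves $f$ but not $Hf$. By \eqref{theta} and Lemma \ref{lemW}, $|\vartheta'|\asymp Ld^{-1/2}$ and $|\vartheta''|\lesssim Ld^{-3/2}$ on $\B$.

Fix $y\in\Ov$ and put $k(u)=1/(\vartheta'(u)(u-y))$ for $u\in\B$. Since $|u-y|\ge d(u)+D(y)$,
\[
|k(u)|\lesssim\frac{d(u)^{1/2}}{L(d(u)+D(y))},\qquad|k'(u)|\lesssim\frac{d(u)^{-1/2}}{L(d(u)+D(y))}.
\]
Thus $k$ vanishes on $\partial\B$, and $\sup|k|+\int_\B|k'|\lesssim L^{-1}D(y)^{-1/2}$. Integration by parts gives
\[
\Big|\int_\B\frac{f(u)\sin\vartheta(u)}{u-y}\,du\Big|\le\kappa\Big(\sup|k|+\int_\B|k'|\Big)\lesssim D(y)^{-1/2}.
\]
By \eqref{Vp},
\[
|p(y)|\lesssim e^{-L\theta(y)}\big(e^Lg^*(x)+D(y)^{-1/2}\big),\qquad y\in R_1\cap Q_x .
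\]
The first term is handled as in Proposition \ref{prop1}. It remains to show that
\begin{equation}\label{remain}
\int_{R_1}e^{-2L\theta}D^{-1}\,dy\lesssim\sup N^2 .
\end{equation}

The part where $D$ exceeds a small fixed constant is controlled by \eqref{avg}. The rest of $R_1$ consists of at most two intervals, on which $D=d$ and $\theta$ increases with $D$ at a rate $\asymp D^{-1/2}$. Let $x$ be the end of such an interval that is closest to $\B$, so that $d(x)\ge L^{-2}$. If the interior of the interval lies in $Q_x$, its contribution is at most $N(x)^2$. Otherwise $R$ contains half of $Q_x$, and the contribution is
\[
\lesssim d(x)^{-1/2}\int_{\theta(x)}^1e^{-2Lu}\,du\lesssim\frac{e^{-2L\theta(x)}}{L\,d(x)^{1/2}}\lesssim N(x)^2 .
\]
This proves \eqref{remain} and the upper bound.

\emph{Lower bound.} Let $G=G_{\xi,\ell}$ with $\ell\ge L^{-2}$. On $\F$ we have $|1/W|\lesssim1$ and $|(1/W)'|\lesssim Ld^{-1/2}$. By \eqref{peak} and $|y-\xi|\ge d(y)$,
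\[
|f_G|_{TV}\lesssim\sup|G|+\int|G'|+L\int_\F|G|\,d^{-1/2}\lesssim\ell^{-1/2}+L\int_0^\infty\frac{\ell^{1/2}\,du}{(\ell+u)u^{1/2}}\lesssim\kappa .
\]
Since also $\|H_Tf_G\|\lesssim\delta$, we get $M_{TV}\gtrsim\|G/W\|_R$.

By \eqref{trivial} it suffices to prove $M_{TV}\gtrsim\min\{\kappa|R|^{1/2},N(x)\}$ whenever $Q_x$ meets $R$. Let $\xi$ be the endpoint nearest to $x$. If $d(x)\ge L^{-2}$, the choice $\ell=d(x)$ gives $M_{TV}\gtrsim N(x)$. If $d(x)<L^{-2}$ and $\xi\in\A$, then $N(x)\lesssim\delta$ and \eqref{trivial} applies. If $d(x)<L^{-2}$ and $\xi\in\B$, take $\ell=L^{-2}$. Since $R$ is an interval, its part within distance $2\ell$ of $\xi$ has length at least $\min\{|R|,\ell/2\}$. On this part $|G/W|\gtrsim L$. So $M_{TV}\gtrsim\min\{\kappa|R|^{1/2},1\}$, and $N(x)\le1$.
\end{proof}

\textbf{Remarks.}
\begin{itemize}
\item[--] For the truncated problem with fixed $\mu>0$, formula \eqref{tvlaw} improves \cite[Proposition 2]{adk} by the factor $L_\kappa^{t-3/2}$. For $\mu=0$ it gives the exact order $\kappa/L_\kappa$. The estimate of \cite[Section 4.1]{adk}, which holds on all of $\F$, gives $\kappa L_\kappa^{-1/2}$ there.
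\item[--] The result also holds without any boundary condition, that is, if only the variation inside the components $\F_j$ of $\F$ is bounded by $\kappa$. In that case $f=\sum c_j1_{\F_j}+f_*$ with $|f_*|\le\kappa$. Since $H_T$ is injective on the span of the $1_{\F_j}$, we get $|c_j|\lesssim\delta+\kappa$. Hence $|f|_{TV}\lesssim\kappa$.
\end{itemize}

\section{Appendix}

Here we construct the multiplier and solve the three extremal problems used in Proposition \ref{prop2}.

\begin{proof}[Proof of Lemma \ref{lemW}]
Let $\B$ have $n$ components. Let $S(z)=\prod_{\xi\in\partial\B}(z-\xi)^{1/2}$ be the branch that is analytic off $\B$ and behaves like $z^n$ at infinity. It is real on $\R\setminus\B$ and imaginary on $\B$.

For each bounded gap $\Delta$ choose a smooth real function $\chi_\Delta$ on $\R\setminus\B$ that equals $1$ on $\Delta$ and $0$ on the other gaps, and whose derivative is compactly supported in the interior of $\A$. The functions $y^j/S(y)$ are linearly independent on $\A$. After adding a smooth function supported in the interior of $\A$, we may therefore assume that
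\[
\int_{\R\setminus\B}\frac{y^j\chi_\Delta(y)}{S(y)}\,dy=0,\qquad0\le j<n .
\]
Put $\psi_\Delta=S\cdot\Ca[1_{\R\setminus\B}\chi_\Delta/S]$. This function is $O(1/z)$ at infinity and smooth up to $\R$ away from the endpoints. By the Plemelj formula, $\Im\psi_\Delta=\chi_\Delta$ on $\R\setminus\B$ and $\Re\psi_\Delta=0$ on $\B$.

Near an endpoint $\xi$, the function $\chi_\Delta$ equals a constant $c$. The function $(\psi_\Delta-ic)/S$ is locally of Hardy class $\mathbb H^q$ for $1<q<2$, and it is real on both sides of $\xi$. By reflection it is analytic at $\xi$. So $\psi_\Delta$ is analytic in $\sqrt{z-\xi}$, and it is bounded on $\Cp$.

Now let $\psi_L=i\tau_0+\sum_\Delta\tau_\Delta\psi_\Delta$ with coefficients in $[0,\pi)$. Choose $\tau_0$ so that $W$ is imaginary on the unbounded gaps. Then choose each $\tau_\Delta$ so that $W$ is real on $\Delta$ if $\Delta\subset\Ov$, and imaginary on $\Delta$ if $\Delta\subset\Ex$.
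\end{proof}

\begin{lemma}\label{lemseries}
For the truncated problem and $0<t<1$,
\[
\Lambda=\frac{2\alpha|\theta'(b)|}\pi\min_{0<\lambda<1}Z(\lambda),\qquad Z(\lambda)=\sum_{n\in\mathbb Z}\frac{e^{-2n\alpha t}}{q_n},\qquad q_n=\frac{1-\lambda}{E^2}+\frac{4\lambda e^{-2n\alpha}}{\delta^2}.
\]
\end{lemma}

\begin{proof}
The function $\sqrt{-w'}$ is a constant multiple of $P^{-1/4}$. It belongs to $\Ha$, is real on $\Ov$ and is imaginary on $\Ex$. So $\sqrt{-w'}\,e^{-nw}\in\Y$ for all $n\in\mathbb Z$.

The functions $Y=\Ca\gamma/W$, with $\gamma$ real, smooth and supported in the interior of $\Sigma$, are dense in $\Y$. For such $Y$, regard $Y/\sqrt{-w'}$ as a function of $w$. It is continuous on the closed rectangle and real on the horizontal sides. By reflection it extends to a $2\pi i$-periodic function. Hence
\[
Y=\sqrt{2/\pi}\,\sqrt{-w'}\,\sum_{n\in\mathbb Z}c_ne^{-nw},\qquad c_n\in\R .
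\]
By Parseval's identity on the vertical sides, the constraints in $\Lambda$ become
\[
E^{-2}\sum c_n^2\le1,\qquad4\delta^{-2}\sum e^{-2n\alpha}c_n^2\le1 .
\]
Also $Y(b)^2=\frac2\pi\alpha|\theta'(b)|\big(\sum c_ne^{-n\alpha t}\big)^2$. The constraints imply $\sum q_nc_n^2\le1$, so the last square is at most $Z(\lambda)$ for every $\lambda$.

The function $Z$ is smooth on $(0,1)$ and tends to infinity at both ends. At its minimum put $c_n=Z^{-1/2}e^{-n\alpha t}/q_n$. The equation $Z'=0$ says that the two constrained sums are equal. Since $\sum q_nc_n^2=1$, both equal $1$. Finite truncations of this sequence show that the bound is sharp.
\end{proof}

\begin{lemma}\label{lembessel}
The identities \eqref{psi0} and \eqref{psi1} hold, and $\Psi_0(0)=1$.
\end{lemma}

\begin{proof}
We use the Hankel transform with kernel $\sqrt{kr}J_0(kr)$. It is unitary on $L^2(0,\infty)$ and is its own inverse.

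Let $Y\in\Ha$ be real on $(-\infty,0)$, and let $c$ be the Hankel transform of $\sqrt{2r}\,\Im Y(r^2)$. This is a bijection onto the real functions $c\in L^2(0,\infty)$, and $\|c\|=\|\Re Y\|$. We combine $Y=\Ca(\Im Y)$ with Parseval's identity and the formula $\int_0^\infty yJ_0(ky)(y^2+r^2)^{-1}dy=K_0(kr)$. This gives
\begin{equation}\label{Krep}
Y(-r^2)=\frac{\sqrt2}\pi\int_0^\infty\sqrt k\,K_0(kr)\,c(k)\,dk .
\end{equation}
Since $\|Y\|_{(-\infty,-s^2)}$ is the norm of $\sqrt{2r}\,Y(-r^2)$ on $(s,\infty)$, it remains to relate the condition $e^{\sqrt{-z}}Y\in\Ha$ to the support of $c$.

If the condition holds, then $Y(-r^2)=O(e^{-r})$ as $r\to\infty$. We have $K_0(kr)=\int_k^\infty e^{-ry}(y^2-k^2)^{-1/2}dy$. So the integral in \eqref{Krep} is the Laplace transform of
\[
A(y)=\int_0^y\frac{\sqrt k\,c(k)\,dk}{\sqrt{y^2-k^2}},
\]
and it converges absolutely for $r>0$. It follows that $\int_0^1A(y)e^{r(1-y)}dy$ is bounded for $r>0$. This entire function of exponential type is also bounded for $\Re r\le0$. By the Phragm\'en--Lindel\"of principle it is constant, and letting $r\to-\infty$ shows that it is zero. So $A=0$ on $(0,1)$. Uniqueness for Abel's equation gives $c=0$ on $(0,1)$.

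Conversely, let $c\in C_c^\infty(1,\infty)$. Formula \eqref{Krep} continues to $r=\sqrt{-z}$. We integrate by parts once, using $\partial_k(kK_1(kr))=-krK_0(kr)$, and find $e^{\sqrt{-z}}Y=O(|z|^{-3/4})$ at infinity. At $0$ the singularity is at most logarithmic. So $e^{\sqrt{-z}}Y\in\Ha$. Such $c$ are dense in $L^2(1,\infty)$, which proves \eqref{psi0}.

By the Mellin transform, the positive kernel $\frac2\pi\sqrt{kr}K_0(kr)$ has norm $\frac2\pi\int_0^\infty K_0(y)\,dy=1$ on $L^2(0,\infty)$. By dilation, the norm of its restriction to $L^2(\varepsilon,\infty)$ does not depend on $\varepsilon>0$. Hence $\Psi_0(0)=1$.

Finally, let $q\in\mathcal P$. By \eqref{hardy} and the mean value property on unit discs, $q(z)=O(e^{\sqrt{|z|}})$. So $v(r)=q(-r^2)$ is an even entire function of exponential type at most $1$, with $\sqrt r\,v\in L^2(0,\infty)$. The Paley--Wiener theorem for the Hankel transform \cite{griffith} states that for such $v$ the transform of $\sqrt r\,v$ vanishes on $(1,\infty)$. Thus
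\[
\sqrt{2r}\,q(-r^2)=\int_0^1\sqrt{kr}J_0(kr)c(k)\,dk,\qquad\sqrt{2r}\,q(r^2)=\int_0^1\sqrt{kr}I_0(kr)c(k)\,dk,
\]
with $\|c\|=\|q\|_{(-\infty,0)}$. Conversely, for real $c\in C_c^\infty(0,1)$ these formulas define an entire function $q$. One integration by parts gives $e^{-\sqrt z}q=O(|z|^{-3/4})$ at infinity, so $q\in\mathcal P$. This proves \eqref{psi1}.
\end{proof}

\end{document}
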